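\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amsthm,amsfonts,amssymb,times,bbm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\RR{\mathbbm{R}}
\def\CC{\mathbbm{C}}
\def\FF{\mathbbm{F}}
\def\EE{\mathbbm{E}}
\def\P{\mathcal{P}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\X{\mathcal{X}}
\def\Id{\mathbbm{1}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The Sharp Sampling Rate for Low-Rank Matrix Recovery in Any Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, including the leading constant, how many random expansion
coefficients trace-norm minimization needs in the worst case to recover an
$n\times n$ Hermitian matrix of rank $r$ and coherence $\nu$. Gross proved
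that $O(\nu nr\ln^2 n)$ coefficients suffice in any operator basis. We show
that $(2+o(1))\,\nu nr\ln(nr)$ suffice, and that the constant $2$ cannot be
lowered, even for the Pauli basis. We also separate the two conditions which
make up the coherence for a general basis. Only the one concerning the
tangent space is multiplied by a logarithm. The one concerning the sign
matrix costs no logarithm, and its contribution is optimal up to a constant
factor. All upper bounds hold for arbitrary tight frames, including
continuous ones.
\end{abstract}

\section{Introduction}

A Hermitian $n\times n$ matrix of rank $r$ has $2nr-r^2$ real degrees of
freedom. We study how many of its expansion coefficients, drawn at random
from a prescribed basis, a convex program needs in order to find it.

For the basis of matrix elements, the first answers were given by Cand\`es,
Recht and Tao \cite{CR,CT}. Gross \cite{Gross}, building on \cite{GLFBE},
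treated all ortho-normal bases at once. His main theorem states that
$O(\nu nr(1+\beta)\ln^2n)$ coefficients give exact recovery with probability
$1-n^{-\beta}$, where $\nu$ measures the coherence between the matrix and
the basis. He left open whether a single logarithm is enough for general
bases, and whether the theorem extends to general continuous frames.

Both questions are answered affirmatively below. Our main purpose, however,
is to go beyond orders of magnitude and to locate the threshold itself: it
is $2\nu nr\ln(nr)$.

\subsection{Setting and main results}

As in the main theorem of \cite{Gross}, matrices are complex Hermitian. They
form a real space of dimension $n^2$ with inner product
$(\sigma_1,\sigma_2)=\tr\sigma_1\sigma_2$. The operator, Frobenius and trace
norms are $\|\sigma\|$, $\|\sigma\|_2$ and $\|\sigma\|_1$. A \emph{tight
frame} is a random matrix $w$ with $\|w\|_2=1$ and
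\begin{equation}\label{eqn:frame}
 n^2\,\EE\big[(w,\sigma)\,w\big]=\sigma\qquad\text{for all }\sigma .
\end{equation}
The basic example is a uniformly random element of an \emph{operator basis},
that is, of an ortho-normal basis of the space of matrices.

Let $\rho$ be a fixed matrix of rank $r\ge1$, and let $w_1,\dots,w_m$ be
independent copies of $w$. We say that \emph{recovery succeeds} if $\rho$ is
the unique solution of
\begin{equation}\label{eqn:program}
 \min\|\sigma\|_1\qquad\text{subject to}\quad
 (w_i,\sigma)=(w_i,\rho),\quad i=1,\dots,m .
\end{equation}
Write $U$ for the range of $\rho$ and $P_U$ for the projection onto it. The
matrix $E=\sign\rho$ arises from $\rho$ by replacing each non-zero
eigenvalue by its sign. The \emph{tangent space} is
\[
 T=\{\sigma\,|\,(\Id-P_U)\sigma(\Id-P_U)=0\},\qquad \dim T=2nr-r^2 .
\]
The orthogonal projections onto $T$ and $T^\bot$ are $\P_T$ and
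$\P_T^\bot$.

\begin{definition}[Coherence \cite{Gross}]
The matrix $\rho$ has \emph{coherence} $\nu$ with respect to $w$ if either,
almost surely,
\begin{equation}\label{eqn:fourier}
 \|w\|^2\le\nu/n,
\end{equation}
or, almost surely and with $\nu_1=\nu_2=\nu$,
\begin{align}
 \|\P_Tw\|_2^2&\le2\nu_1r/n,\label{eqn:c1}\\
 (w,E)^2&\le\nu_2r/n^2.\label{eqn:c2}
\end{align}
Frames obeying (\ref{eqn:fourier}) are said to be of \emph{Fourier type}.
\end{definition}

\begin{theorem}[Main result]\label{thm:main}
For every $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ with the
following property. Let $\rho$ have rank $r$ and coherence $\nu$ with
respect to a tight frame, and let $\delta\in(0,1)$. If
\[
 m\ge\nu nr\Big((2+\epsilon)\ln(nr)+C_\epsilon\ln\frac e\delta\Big),
\]
then recovery succeeds with probability at least $1-\delta$.
\end{theorem}

For an operator basis, the same holds for a uniformly random set of $m$
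distinct coefficients (Section~\ref{sec:ensemble}). Taking
$\delta=n^{-\beta}$ removes a factor $\ln n$ from Gross's theorem.

Conditions (\ref{eqn:c1}) and (\ref{eqn:c2}) turn out to have different
prices. The next statement keeps them apart, and it makes the dependence on
the failure probability explicit.

\begin{theorem}[No logarithm for the sign matrix]\label{thm:two}
For every $\epsilon\in(0,1)$ and $\beta>0$ there is a constant
$C_{\epsilon,\beta}$ with the following property. If a tight frame obeys
(\ref{eqn:c1}) and (\ref{eqn:c2}), and
\begin{equation}\label{eqn:two}
 m\ge\max\big\{(2+\epsilon)\,\nu_1nr\ln(n^{1+\beta}r),\
 C_{\epsilon,\beta}\,\nu_2nr\big\},
\end{equation}
then recovery succeeds with probability at least $1-n^{-\beta}$.
\end{theorem}

Thus $\nu_2$ has no effect on the bound until it is of order $\nu_1\ln n$.
The constant $2$ is optimal in both branches of the definition of coherence,
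and the second term in (\ref{eqn:two}) is needed.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\epsilon\in(0,1)$.
\begin{enumerate}
\item Let $\nu_1\ge1$ be such that $n/(2\nu_1r)$ is an integer. For every
$\rho$ of rank $r$ there is an operator basis obeying (\ref{eqn:c1}) and
(\ref{eqn:c2}), with $\nu_2=\nu_1/(1-\frac r{2n})$, for which the success
probability is at most $2(nr)^{-\epsilon/2}$ whenever
$m\le(2-\epsilon)\nu_1nr\ln(nr)$.

\item Let $n,r,\nu\ge1$ be powers of two with $2\nu r\le n$. There are an
operator basis obeying (\ref{eqn:fourier}) and a matrix of rank $r+1$ for
which the success probability is at most $2(nr)^{-\epsilon/2}$ whenever
$m\le(2-\epsilon)\nu nr\ln(nr)$. For $\nu=1$ one may take the Pauli basis.
After an arbitrarily small rotation of the basis, the same bound holds for a
matrix of rank $r$.

\item Let $6\le\nu_2\le n/r$. For every $\rho$ of rank $r$ there is an
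operator basis obeying (\ref{eqn:c1}) with $\nu_1=2$ and (\ref{eqn:c2}), for
which the success probability is at most $7m/(\nu_2nr)$.
\end{enumerate}
\end{theorem}

\subsection{Examples}

\subsubsection{Unitary operator bases}
If $\sqrt n\,w$ is unitary, then (\ref{eqn:fourier}) holds with $\nu=1$.
This covers the Pauli basis, which consists of the normalized tensor
products of Pauli matrices and is used in quantum-state tomography. Any
fixed matrix of rank $r$ is therefore recovered, with probability tending to
one, from $(2+\epsilon)nr\ln(nr)$ random Pauli coefficients. By
Theorem~\ref{thm:lower}.2, this is asymptotically exact in the worst case
along the ranks $r=2^k+1\le n/2+1$, $k\to\infty$.

\subsubsection{Matrix completion}
The Hermitian basis of matrix elements obeys (\ref{eqn:c1}) when the
diagonal entries of $P_U$ are at most $\nu_1r/n$. In this context
(\ref{eqn:c2}) is called \emph{joint incoherence}, and Chen \cite{Chen}
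discovered that matrix completion does not require it.
Theorem~\ref{thm:lower}.3 with $\nu_2=n/r$ shows that this does not carry
over to other bases. Under (\ref{eqn:c1}) alone, with $\nu_1=2$, the program
may need a constant fraction of all $n^2$ coefficients, even for $r=1$.

\subsection{Intuition}

Under (\ref{eqn:c1}), a direction in $T$ can be visible to a fraction of
only $1/(2\nu_1nr)$ of the basis elements, and $T$ can contain about $2nr$
such directions. A coupon collector needs about $2\nu_1nr\ln(nr)$ draws to
see them all. Our theorems say that, to leading order, no other obstruction
survives longer.

The difficulty is that, so close to this threshold, the sampling operator is
invertible on $T$ but need not be close to the identity there. The usual
constructions of dual certificates, by Neumann series or by the golfing
scheme, rely on such closeness.

\subsection{New ingredients}

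\begin{enumerate}
\item For Fourier-type frames, the main part of the certificate has the
non-linear coefficients $\artanh(w_i,F)$, where $F\in T$ solves a
variational problem. With this choice the operator Chernoff argument loses
nothing in the constant.

\item The remaining error is removed one sample at a time, by a randomized
Kaczmarz iteration \cite{SV} with capped step length. The first stage costs
about $2\nu nr\ln n$ samples and the second about $2\nu nr\ln r$.

\item For general frames no certificate is built. We hold out a small
fraction of the sample, in the manner of the ghost sample of \cite{VC}, and
show that no descent direction can be visible to that fraction alone. The
use of the contraction principle in this step is borrowed from the theory of
embeddings of subspaces of $L_1$ \cite{Tal,CP}.

\item We prove that a randomly signed sum of $m\ge n\ln n$ samples from any
tight frame has norm $O(\sqrt{m/n})$ (for $m$ polynomial in $n$). The
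operator Bernstein inequality would lose a factor $\sqrt{\ln n}$.
\end{enumerate}

\subsection{Previous results and related work}

The closest earlier work is \cite{Gross}. Besides the theorem quoted above,
it gives the bound $O(\nu nr(1+\beta)\ln n)$ for Fourier-type bases, with
failure probability $e^{-\beta}$. This is again quadratic in $\ln n$ when
the failure probability is polynomially small. It also gives a lower bound
of about $n\log_2n$ for the Pauli basis and rank one. We take from it the
use of inexact certificates and the idea of correcting a certificate with
fresh samples. Tight frames were taken up in \cite{Ohliger}. Liu \cite{Liu}
proved that $O(\nu nr\ln^6n)$ samples from a Fourier-type basis recover all
matrices of rank $r$ simultaneously.

For matrix completion, the method of \cite{GLFBE} was also developed by
Recht \cite{Recht}. The bound $O(\nu_1nr\ln^2n)$ of \cite{Chen} was lowered
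to $O(\nu_1nr\ln(2\nu_1r)\ln n)$ by Ding and Chen \cite{DC}, and recently to
the optimal order $O(\nu_1nr\ln n)$ by Hariri \cite{Hariri} and by Yan et
al.\ \cite{Yan}. These results use the row and column structure of the
standard basis, and their constants are large or unspecified. Since they do
not assume (\ref{eqn:c2}), they neither contain our theorems nor follow from
them. The coupon-collector obstruction goes back to \cite{CR,CT}.

Norm bounds without a logarithmic factor are well known for matrices with
independent entries; see \cite{BvH16}. For general tight frames, the
universality theorem of Brailovskaya and van Handel \cite{BvH24} gives the
bound in item~4 when $m$ is at least of order $n\ln^4n$. We need it down to
$m=n\ln n$.

\section{Main proof}

\subsection{The ensemble}\label{sec:ensemble}

For a matrix $\Delta$, put $\Delta_T=\P_T\Delta$ and
$\Delta_T^\bot=\P_T^\bot\Delta$. The one-sided derivative of the trace norm
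at $\rho$ in the direction $\Delta$ is \cite{Watson}
\begin{equation}\label{eqn:derivative}
 (E,\Delta)+\|\Delta_T^\bot\|_1 .
\end{equation}
Call $\Delta\ne0$ a \emph{descent direction} if
$\|\Delta_T^\bot\|_1\le-(E,\Delta)$. Let $\F_m$ be the event that some
descent direction is orthogonal to $w_1,\dots,w_m$. By convexity, recovery
succeeds outside $\F_m$. All our upper bounds are bounds on $\Pr[\F_m]$.
These events decrease with $m$, and independence gives
\begin{equation}\label{eqn:repeat}
 \Pr[\F_{km}]\le\Pr[\F_m]^k .
\end{equation}

By (\ref{eqn:frame}), all tight frames have the same second moments.
Computing them in the basis of matrix elements, we find
\begin{equation}\label{eqn:moments}
 \EE(w,\sigma)^2=\frac{\|\sigma\|_2^2}{n^2},\qquad
 \EE[w\sigma w]=\frac{\tr\sigma}{n^2}\,\Id .
\end{equation}
In particular $\nu\ge1$, $\nu_1\ge1/2$ and $\nu_2\ge1$. On the other hand,
(\ref{eqn:fourier})--(\ref{eqn:c2}) always hold with $\nu=\nu_1=n$ and
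$\nu_2=n^2$, so larger values need not be considered. Elements of $T$ have
rank at most $2r$. By H\"older's inequality, (\ref{eqn:fourier}) therefore
implies (\ref{eqn:c1}) with $\nu_1=\nu$.

\emph{Remark (distinct coefficients).} For an operator basis, the set of
distinct elements drawn is uniform given its size, and that size is at most
$m$. Additional constraints cannot spoil recovery. Hence a uniform set of
$m$ distinct elements does at least as well as $m$ independent draws, as
noted in \cite{Gross}. When $\nu r\ln n$ is comparable to $n$ or larger, one
can say more: a uniform set of
\[
 \lceil pn^2\rceil\ \text{ elements},\qquad p=1-(nr)^{-(2+\epsilon)\nu r/n},
\]
gives success with probability tending to one. To see this, draw a Poisson
number of samples with mean $(2+\epsilon)\nu nr\ln(nr)$. The failure
probability tends to zero by Theorem~\ref{thm:main}, applied with
$\epsilon/2$. The number of distinct elements is binomial with parameters
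$n^2,p$, so it is at most $\lceil pn^2\rceil$ with probability at least
$1/2$. The failure probability for that fixed size is thus at most twice as
large.

\subsection{Layout of the proof and notation}

Section~\ref{sec:tools} lists the probabilistic tools, and
Section~\ref{sec:tangent} treats the tangent space. Fourier-type frames are
handled in Section~\ref{sec:fourier}. Theorem~\ref{thm:two} is proved in
Section~\ref{sec:general}, up to a norm estimate which is deferred to
Section~\ref{sec:norm}. Section~\ref{sec:end} deduces
Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves
Theorem~\ref{thm:lower}.

We abbreviate
\[
 L=\ln n,\qquad \mu=\frac{2\nu_1r}n,\qquad \tau=\frac m{n^2},\qquad
 s=\frac mn,
\]
with $\nu_1=\nu$ for Fourier-type frames. The sampling map is
$\A\sigma=((w_i,\sigma))_{i=1}^m\in\RR^m$, and $\|\A\|$ is its norm as a map
between Euclidean spaces. On $\RR^m$ we use the $\ell_p$-norms and the inner
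product $\langle\cdot,\cdot\rangle$. The symbols $\zeta_i$ denote
independent uniform signs, independent of everything else. Inequalities
between matrices refer to the semi-definite order. The letters $C,c$ denote
positive constants which may change from line to line. They are absolute
unless a dependence is indicated. ``Large $n$'' always means larger than a
number which does not depend on the frame, on $\rho$, or on the coherence
parameters.

\subsection{Large deviation bounds}\label{sec:tools}

The following known results will be used.

\emph{(T1) Operator Chernoff bounds} \cite[Thm.~1.1]{Tropp}. Let $Z_i$ be
independent operators on a $d$-dimensional space with $0\le Z_i\le b\Id$ and
$\sum\EE Z_i=\tau\Id$. For $0<\gamma<1$ and $t\ge\tau$,
\[
 \Pr\Big[\lambda_{\min}\Big(\sum Z_i\Big)\le\gamma\tau\Big]
 \le d\,e^{-(1-\gamma+\gamma\ln\gamma)\tau/b},\qquad
 \Pr\Big[\lambda_{\max}\Big(\sum Z_i\Big)\ge t\Big]\le d\,(e\tau/t)^{t/b}.
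\]

\emph{(T2) Vector Bernstein inequality} \cite{PS}. If $X_i$ are independent
centered vectors with $\|X_i\|_2\le b$ and $\sum\EE\|X_i\|_2^2\le V$, then
$\Pr[\|\sum X_i\|_2>t]\le2\exp(-t^2/(2V+2bt))$.

\emph{(T3) Contraction} \cite[Thm.~4.12 and Eq.~(4.20)]{LT}. For bounded
$\X\subset\RR^m$ and convex increasing $\Psi$,
\[
 \EE\,\Psi\Big(\sup_{x\in\X}\sum\zeta_i|x_i|\Big)\le
 \EE\,\Psi\Big(\sup_{x\in\X}\sum\zeta_ix_i\Big).
\]

\emph{(T4) Talagrand's inequalities} \cite[Chs.~6, 7]{BLM}. If $z$ has
independent coordinates in $[-1,1]$, and $f$ is convex and $b$-Lipschitz,
then $\ln\EE e^{af(z)}\le a\,\EE f(z)+Ca^2b^2$ for $a\ge0$. If
$\mathcal G$ has probability at least $1/2$ in a product space, then the
convex distance
\[
 d(x,\mathcal G)=\sup_{\|a\|_2\le1}\ \inf_{x'\in\mathcal G}\
 \sum_{i:\,x_i\ne x_i'}|a_i|
\]
satisfies $\Pr[d(x,\mathcal G)\ge t]\le2e^{-t^2/4}$.

\emph{(T5) The theorem of Bednorz and Lata{\l}a} \cite{BL}. Let
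$\K\subset\RR^m$ be bounded and
$\Gamma=\EE\sup_{v\in\K}\langle\zeta,v\rangle$. Then $\K\subset\K_1+\K_2$
for sets with $\sup_{\K_1}\|v\|_1\le C\Gamma$ and
$\EE\sup_{\K_2}\langle g,v\rangle\le C\Gamma$, where $g$ is a standard
Gaussian vector.

\emph{(T6) Gaussian matrices} \cite[Sec.~3]{HT}. If $G$ is a centered
Gaussian Hermitian matrix with $\EE(G,\sigma)^2=\|\sigma\|_2^2/n$ for all
$\sigma$, then $\EE\tr e^{tG}\le n\,e^{2t+t^2/(2n)}$ for $t\ge0$.

We also need the argument of Ahlswede and Winter \cite{AW} in a form which
allows for random normalizations.

\begin{lemma}\label{lem:aw}
Let $(D_k,c_k)$ be a finite adapted sequence of bounded random matrices and
real numbers. Suppose that, for both signs, the conditional expectation of
$e^{\pm D_k-c_k\Id}$ given the past is at most $\Id$. Then
\[
 \Pr\Big[\Big\|\sum D_k\Big\|>t+\sum c_k\Big]\le2ne^{-t}.
\]
\end{lemma}

\begin{IEEEproof}
By the Golden--Thompson inequality $\tr e^{A+B}\le\tr e^Ae^B$, the sequence
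$\tr\exp\sum_{j\le k}(\pm D_j-c_j\Id)$ is a supermartingale starting at $n$.
Apply Markov's inequality for each sign.
\end{IEEEproof}

\subsection{The tangent space}\label{sec:tangent}

\begin{lemma}\label{lem:tangent}
For every $\epsilon\in(0,1)$ there is $\gamma\in(0,1)$ such that the
following holds for all $\beta\ge0$. If (\ref{eqn:c1}) holds and
$m\ge(2+\epsilon)\nu_1nr\ln(n^{1+\beta}r)$, then, except with probability
$2n^{-\beta-\epsilon/4}$,
\begin{equation}\label{eqn:injective}
 \|\A X\|_2^2\ge\gamma\tau\|X\|_2^2\qquad\text{for all }X\in T .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Choose $\gamma$ so small that
$(1+\epsilon/2)(1-\gamma+\gamma\ln\gamma)\ge1+\epsilon/4$. Apply (T1) with
$b=\mu$ to the operators $X\mapsto(w_i,X)\P_Tw_i$ on $T$. Since
$\tau/\mu\ge(1+\epsilon/2)\ln(n^{1+\beta}r)$, the failure probability is at
most $2nr\,(n^{1+\beta}r)^{-1-\epsilon/4}$.
\end{IEEEproof}

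The same argument on the whole space, with $b=1$ and $\gamma\to0$, bounds
the probability that the samples fail to span it. This gives the crude
estimate
\begin{equation}\label{eqn:crude}
 \Pr[\F_m]\le n^2e^{-m/n^2},
\end{equation}
which will take care of bounded $n$.

\subsection{The certificate: frames of Fourier type}\label{sec:fourier}

\begin{proposition}\label{prop:fourier}
Let $\epsilon\in(0,1)$. If (\ref{eqn:fourier}) holds,
$m\ge(2+\epsilon)\nu nr\ln(nr)$ and $n$ is large, then
$\Pr[\F_m]\le n^{-c_\epsilon}$.
\end{proposition}

We may take $m$ to be the least admissible integer, so that $m\le n^5$. Set
\[
 \omega=\sqrt{\nu/n},\qquad \eta=\epsilon/12,\qquad \theta=1-\eta,\qquad
 \chi=\eta/40 .
\]
Then $\mu=2\omega^2r$. For large $n$, the sample contains three disjoint
batches of sizes
\[
 m_1=\lceil n^2\mu(1+3\eta)L\rceil,\qquad m_2=\lceil n^2\mu\eta L\rceil,
 \qquad m_3=\lceil n^2\mu(\ln r+\eta L)\rceil .
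\]
From them we will construct a matrix $Y$ in the span of the samples such
that, except with probability $n^{-c_\epsilon}$,
\begin{equation}\label{eqn:certificate}
 \|\P_TY-E\|_2\le n^{-\eta/4},\qquad \|\P_T^\bot Y\|\le1-\eta/8 .
\end{equation}

\subsubsection{The first approximation}

\begin{lemma}\label{lem:weights}
Let $a=\theta/(\omega r)$. There is $F\in T$ such that $u=(w,F)$ satisfies
$|u|\le\theta$, and $y=\artanh u$ satisfies
\begin{equation}\label{eqn:weights}
 n^2\,\EE[y\,\P_Tw]=aE,\qquad n^2\,\EE\ln\cosh y\le\theta^2/\mu .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\phi(t)=\artanh t$ for $|t|\le\theta$, and
$\phi(t)=t\artanh(\theta)/\theta$ otherwise. This function is continuous and
$t\phi(t)\ge t^2$. By (\ref{eqn:moments}), the continuously differentiable
function
\[
 F\mapsto n^2\,\EE\int_0^{(w,F)}\phi(t)\,dt-a(E,F)
\]
is at least $\|F\|_2^2/2-a(E,F)$. So it has a minimizer $F$ on $T$, and
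there $n^2\EE[\phi(u)\P_Tw]=aE$.

Put $A=P_UFP_U$ and let $B=(\Id-P_U)FP_U$ be the (non-Hermitian)
off-diagonal block. Pairing the last equation with $F$ gives
\[
 \|F\|_2^2\le n^2\EE[u\phi(u)]=a(E,F)\le a\sqrt r\,\|A\|_2 .
\]
The matrix $F$ is the Hermitian part of $A+2B$, which has rank at most $r$.
Hence
\[
 \|F\|_1^2\le r\big(\|A\|_2^2+4\|B\|_2^2\big)
 =r\big(2\|F\|_2^2-\|A\|_2^2\big)
 \le r\big(2a\sqrt r\,\|A\|_2-\|A\|_2^2\big)\le a^2r^2 .
\]
It follows that $|u|\le\omega ar=\theta$. Thus $\phi(u)=y$, which proves the
first relation in (\ref{eqn:weights}).

Let $y'=a(w,E)$. Convexity gives $\ln\cosh y'\ge\ln\cosh y+u(y'-y)$. Both
$n^2\EE[uy']$ and $n^2\EE[uy]$ equal $a(E,F)$. Therefore
\[
 n^2\EE\ln\cosh y\le n^2\EE\ln\cosh y'\le\tfrac12n^2\EE y'^2
 =\tfrac12a^2r=\theta^2/\mu .
\]
\end{IEEEproof}

Put $\kappa=m_1/(n^2\mu)\ge(1+3\eta)L$ and define
\[
 y_i=\artanh(w_i,F),\qquad Y_1=\frac1{a\mu\kappa}\sum_{i=1}^{m_1}y_iw_i,
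 \qquad X_0=E-\P_TY_1 .
\]
Then $\EE X_0=0$. Since $|y_i|\le\artanh\theta$, we have
$y_i^2\le C_\epsilon\ln\cosh y_i$, and so
$\sum\EE y_i^2\le C_\epsilon\kappa$. The $i$th summand of $\P_TY_1$ has
Frobenius norm at most $|y_i|\sqrt{r/2}/(\theta\kappa)$. Thus (T2) applies
to $X_0$ with $b=C_\epsilon\sqrt r/\kappa$ and $V=C_\epsilon r/\kappa$. It
also applies to the centered version of $\sum\ln\cosh y_i$, with
$b=C_\epsilon$ and $V=C_\epsilon\kappa$; the mean of this sum is at most
$\theta(1-\eta)\kappa$. Except with probability $4e^{-c_\epsilon\kappa}$, we
obtain
\begin{equation}\label{eqn:first}
 \|X_0\|_2\le\chi^2\sqrt r,\qquad
 \sum_{i=1}^{m_1}\ln\cosh y_i\le\theta(1-\eta/2)\kappa .
\end{equation}

The reason for the choice of $y_i$ appears in the next step. The matrices
$B_i=\P_T^\bot w_i/\omega$ have norm at most one. Bounding the exponential
function on $[-1,1]$ by its chord,
\[
 \frac{e^{\pm y_iB_i}}{\cosh y_i}\le\Id\pm\tanh(y_i)B_i=\Id\pm(w_i,F)B_i .
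\]
The right-hand side has expectation exactly $\Id$, by (\ref{eqn:frame}) and
$\P_T^\bot F=0$. Apply Lemma~\ref{lem:aw} with $D_i=y_iB_i$,
$c_i=\ln\cosh y_i$ and $t=\theta\kappa\ge(1+\eta)L$. Since
$\omega/(a\mu)=1/(2\theta)$, we find that, outside a further event of
probability $2n^{-\eta}$,
\begin{equation}\label{eqn:Y1}
 \|\P_T^\bot Y_1\|\le
 \frac{\theta\kappa+\theta(1-\eta/2)\kappa}{2\theta\kappa}=1-\frac\eta4 .
\end{equation}

\subsubsection{Removing the residual}

Condition on a first batch satisfying (\ref{eqn:first}) and (\ref{eqn:Y1}).
Let $v_1,\dots,v_l$, with $l=m_2+m_3$, be the samples of the other two
batches. Put $x_*=\chi\sqrt r/L$ and, writing $x_k=\|X_k\|_2$, define
\[
 g_k=\min\{1,x_*/x_{k-1}\},\qquad G_k=\frac{g_k}\mu\,(v_k,X_{k-1})\,v_k,
 \qquad X_k=X_{k-1}-\P_TG_k .
\]
The certificate is $Y=Y_1+\sum_kG_k$, so that $E-\P_TY=X_l$.

Let $Z_k=(v_k,X_{k-1}/x_{k-1})^2/\mu$. (If $x_{k-1}=0$, take $g_k=1$ and use
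$E/\sqrt r$ in place of $X_{k-1}/x_{k-1}$.) Then $0\le Z_k\le1$, and $Z_k$
has conditional mean $1/(n^2\mu)$ given the past. Expanding the square and
using $\|\P_Tv_k\|_2^2\le\mu$ yields
\begin{equation}\label{eqn:progress}
 x_k^2\le(1-g_kZ_k)\,x_{k-1}^2,\qquad\text{hence}\qquad
 g_kZ_kx_{k-1}\le2(x_{k-1}-x_k).
\end{equation}

If $x_{m_2}>x_*$, then $g_kx_{k-1}=x_*$ for all $k\le m_2$, and
(\ref{eqn:progress}) gives $\sum_{k\le m_2}Z_k\le2x_0/x_*\le2\chi L$. As
$e^{-Z_k}\le1-Z_k/2$, we have
$\EE\exp(-\sum_{k\le m_2}Z_k)\le n^{-\eta/2}$. This case therefore has
probability at most $n^{2\chi-\eta/2}\le n^{-\eta/4}$. Otherwise $g_k=1$ for
all $k>m_2$. The conditional mean of $x_l^2$ is then at most
$r\,e^{-m_3/(n^2\mu)}\le n^{-\eta}$, so $x_l\le n^{-\eta/4}$ except with
probability $n^{-\eta/2}$. This is the first part of
(\ref{eqn:certificate}).

For the second part, note that $\|G_k\|\le g_kx_{k-1}\sqrt{Z_k/(2r)}$.
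Together with $g_kx_{k-1}\le x_*$ and (\ref{eqn:progress}), this gives the
deterministic bounds
\[
 \|G_k\|\le\frac\chi L,\qquad
 \sum_k\|G_k\|^2\le\frac{x_*x_0}r\le\frac{\chi^3}L .
\]
The matrices $D_k=\frac L{2\chi}\P_T^\bot G_k$ have conditional mean zero,
because $X_{k-1}\in T$. Their norm is at most $1/2$, and
$e^{t-t^2}\le1+t$ for $|t|\le1/2$. So Lemma~\ref{lem:aw} applies with
$c_k=\|D_k\|^2$. Except with probability $2/n$,
\[
 \Big\|\sum_k\P_T^\bot G_k\Big\|\le\frac{2\chi}L\Big(2L+\frac{\chi L}4\Big)
 \le5\chi=\frac\eta8 .
\]
With (\ref{eqn:Y1}), this establishes (\ref{eqn:certificate}).

\subsubsection{Why this accuracy is enough}

The certificates of \cite{Gross} have error of order $n^{-2}$ on $T$, which
we cannot afford. The next lemma compensates for that. It is a one-sided
rank-one version of Liu's estimate \cite{Liu}. The proof uses the matrix
multiplicative weights method, as in the online learning of quantum states
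\cite{ACHKN}.

\begin{lemma}\label{lem:upper}
Suppose that $\|w\|\le\omega\le1$, $\tau\ge\omega^2L$, $m\le n^5$ and $n$ is
large. Except with probability $1/n$,
\[
 \|\A\sigma\|_2\le CL\sqrt\tau\,\|\sigma\|_1\qquad\text{for all }\sigma .
\]
\end{lemma}

\begin{IEEEproof}
By the triangle inequality it suffices to treat $\sigma\ge0$ with
$\tr\sigma=1$. Fix $t\in(0,\omega]$ and let $k=\lfloor2\omega^2L/t^2\rfloor$.
Write $\sigma_H=e^H/\tr e^H$, and start from $H=0$. As long as some $i$ has
$|(w_i,\sigma-\sigma_H)|>t$, add $\pm tw_i/\omega^2$ to $H$, with the sign
of that inner product. The Golden--Thompson inequality and Hoeffding's lemma
give
\[
 \ln\tr e^{H+bw_i}\le\ln\tr e^H+b\,(w_i,\sigma_H)+b^2\omega^2/2
 \qquad(b\in\RR).
\]
So every step lowers $\ln\tr e^H-(H,\sigma)$ by at least $t^2/(2\omega^2)$.
This quantity starts at $L$ and is non-negative. Hence the process stops
after at most $k$ steps. For the final $H$, the inequality
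$|(w_i,\sigma)|>2t$ implies $|(w_i,\sigma_H)|>t$.

The final $H$ is described by one of at most $(2m+1)^k$ lists of signed
indices. Fix a list, and let $N$ be the number of $i$ with
$|(w_i,\sigma_H)|>t$. The samples outside the list are independent of $H$,
and by (\ref{eqn:moments}) each is counted with probability at most
$1/(nt)^2$. Thus $\EE e^N\le\exp(k+2\tau/t^2)$. By a union bound, except
with probability $n^{-2}$, all lists satisfy
\[
 N\le k+2\tau/t^2+k\ln(2m+1)+2L\le C\tau L/t^2 .
\]
In that case, for every $\sigma$, the coordinates of $\A\sigma$ with modulus
in $(2t,4t]$ contribute at most $C\tau L$ to $\|\A\sigma\|_2^2$. Use this
for $t=2^{-j}\omega$, $1\le j\le\lceil\log_2n\rceil$. The remaining
coordinates have modulus at most $2/n$ and contribute at most $4\tau$.
\end{IEEEproof}

\begin{IEEEproof}[Proof (of Proposition~\ref{prop:fourier})]
Assume (\ref{eqn:certificate}), as well as the conclusions of
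Lemma~\ref{lem:tangent} (with $\beta=0$) and Lemma~\ref{lem:upper} for the
entire sample. Suppose that $\Delta$ is a descent direction with
$\A\Delta=0$. Then
\[
 \sqrt{\gamma\tau}\,\|\Delta_T\|_2\le\|\A\Delta_T\|_2
 =\|\A\Delta_T^\bot\|_2\le CL\sqrt\tau\,\|\Delta_T^\bot\|_1 .
\]
In particular $\Delta_T^\bot\ne0$. Since $(Y,\Delta)=0$,
\[
 \|\Delta_T^\bot\|_1\le(Y-E,\Delta)
 \le\big(C\gamma^{-1/2}Ln^{-\eta/4}+1-\eta/8\big)\|\Delta_T^\bot\|_1 .
\]
This is impossible for large $n$.
\end{IEEEproof}

\subsection{The general case}\label{sec:general}

We now prove Theorem~\ref{thm:two}. For a given sample, let
\[
 \Gamma=\EE_\zeta\Big\|\sum_{i=1}^m\zeta_iw_i\Big\|,
\]
where only the signs are averaged. The following estimate is proved in
Section~\ref{sec:norm}.

\begin{proposition}\label{prop:norm}
Let $b\ge1$, let $n$ be large and $nL\le m\le n^5$. For every tight frame,
except with probability $3n^{-b}$,
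\begin{equation}\label{eqn:good}
 \Gamma\le C_b\sqrt s,\qquad \|\A\|^2\le C_b\,s/L .
\end{equation}
\end{proposition}

It suffices to prove the theorem for large $n$. Indeed, as $\nu_2\ge1$, the
remaining $n$ are then covered by (\ref{eqn:crude}) after enlarging
$C_{\epsilon,\beta}$. We may again take the least admissible $m$. Then
$nL\le m\le n^5$ and $\tau\ge\mu L$. With $\gamma$ from
Lemma~\ref{lem:tangent}, set
\[
 b=\beta+1,\qquad B=2b+8,\qquad q=\frac1{\cosh(4B/\gamma)},\qquad
 \lambda=\frac{\sqrt{\nu_2r}}n,\qquad R=\frac{4\lambda}{q\tau}.
\]
The number $q<1/2$ depends only on $\epsilon$ and $\beta$. Hence
\begin{equation}\label{eqn:R}
 R^2s=\frac{16\,\nu_2nr}{q^2m}\le\frac{16}{q^2C_{\epsilon,\beta}}
\end{equation}
can be made as small as we wish by the choice of $C_{\epsilon,\beta}\ge1$.

Let $\xi_1,\dots,\xi_m\in\{0,1\}$ be independent with mean $q$, and
independent of the sample. They mark the samples to be held out. Define
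\[
 \X=\big\{\A\Delta\,\big|\,\|\A\Delta\|_1\le1,\
 \|\Delta_T^\bot\|_1\le R\big\},\qquad
 \Xi=\sup_{x\in\X}\sum_{i=1}^m\xi_i|x_i| .
\]
The set $\X$ depends on the sample, but not on $\xi$. We estimate
$\Pr[\Xi\ge1]$ in two ways: first by revealing the held-out samples last,
and then by revealing $\xi$ last.

\begin{lemma}\label{lem:ghost}
For large $n$, $\Pr[\F_m]\le4\Pr[\Xi\ge1]$.
\end{lemma}

\begin{IEEEproof}
Let $J=\{i\,|\,\xi_i=1\}$. Let $\F'$ be the event that $|J|\ge qm/2$ and
that some descent direction is orthogonal to all $w_i$ with $i\notin J$.
Since $J$ is independent of $\F_m$, we have $\Pr[\F']\ge\Pr[\F_m]/2$ for
large $n$.

Condition on $J$ and on $(w_i)_{i\notin J}$, suppose that $\F'$ occurs, and
fix such a direction $\Delta$. Put $a=\EE|(w,\Delta)|>0$. From
(\ref{eqn:frame}), (\ref{eqn:c1}) and (\ref{eqn:c2}),
\begin{equation}\label{eqn:spread}
 \|\Delta_T\|_2\le n^2\sqrt\mu\,a,\qquad
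 \|\Delta_T^\bot\|_2\le\|\Delta_T^\bot\|_1\le|(E,\Delta)|\le n^2\lambda a .
\end{equation}
Therefore $\EE(w,\Delta)^2=\|\Delta\|_2^2/n^2\le n^2(\mu+\lambda^2)a^2$. The
samples indexed by $J$ are still independent copies of $w$. Chebyshev's
inequality gives
\[
 \Pr\Big[\sum_{i\in J}|(w_i,\Delta)|<\frac{|J|a}2\Big]
 \le\frac{8(\mu+\lambda^2)}{q\tau}\le\frac8q\Big(\frac1L+\frac1n\Big)
 \le\frac12 .
\]
On the complementary event, $\|\A\Delta\|_1\ge qma/4$, so
(\ref{eqn:spread}) implies $\|\Delta_T^\bot\|_1\le R\|\A\Delta\|_1$. The
vector $\A\Delta/\|\A\Delta\|_1$ then lies in $\X$ and is supported on $J$.
Thus $\Xi\ge1$.
\end{IEEEproof}

\begin{lemma}\label{lem:selector}
Fix a sample satisfying (\ref{eqn:injective}) and (\ref{eqn:good}). If
$C_{\epsilon,\beta}$ is large enough, then $\Pr_\xi[\Xi\ge1]\le n^{-b}$.
\end{lemma}

\begin{IEEEproof}
Let $t=BL$ and $z_i=\zeta_i\xi_i$. We have
$\Xi-q\le\sup_{\X}\sum(\xi_i-q)|x_i|$. Symmetrization, followed by (T3) for
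fixed $\xi$, gives
\begin{equation}\label{eqn:contract}
 \EE\,e^{t(\Xi-q)}\le\EE\exp\Big(2t\sup_{x\in\X}\sum z_i|x_i|\Big)
 \le\EE\exp\Big(2t\sup_{x\in\X}\langle z,x\rangle\Big).
\end{equation}
Let $\Pi$ be the orthogonal projection of $\RR^m$ onto $\A T$, and put
\[
 \K=\{\A\sigma\,|\,\|\sigma\|_1\le1\},\qquad
 M(z)=\sup_{v\in\K}\langle(\Id-\Pi)z,v\rangle .
\]
For $x=\A\Delta\in\X$ we have $(\Id-\Pi)x=(\Id-\Pi)\A\Delta_T^\bot$.
Consequently
\begin{equation}\label{eqn:split}
 \langle z,x\rangle=\langle\Pi z,x\rangle
 +\langle(\Id-\Pi)z,\A\Delta_T^\bot\rangle\le\|\Pi z\|_\infty+R\,M(z).
\end{equation}

\emph{The first term.} By (\ref{eqn:c1}) and (\ref{eqn:injective}),
\[
 \Pi_{ii}=\max_{0\ne X\in T}\frac{(w_i,X)^2}{\|\A X\|_2^2}
 \le\frac\mu{\gamma\tau}\le\frac1{\gamma L}=:\ell .
\]
As $\Pi$ is a projection, $|\Pi_{ij}|\le\ell$ and $\sum_j\Pi_{ij}^2\le\ell$.
The function $(\cosh x-1)/x^2$ increases with $|x|$, so
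\[
 \ln\EE\,e^{\pm4t(\Pi z)_i}\le q\sum_j\big(\cosh(4t\Pi_{ij})-1\big)
 \le\frac q\ell\cosh(4t\ell)=\gamma L\le L .
\]
Summing over $i$ and both signs,
\begin{equation}\label{eqn:sup}
 \EE\,e^{4t\|\Pi z\|_\infty}\le2mn\le n^7 .
\end{equation}
By Jensen's inequality, $\EE\|\Pi z\|_\infty\le7/(4B)\le1$.

\emph{The second term.} By duality,
$\EE\sup_{\K}\langle\zeta,v\rangle=\Gamma$. Take $\K_1,\K_2$ from (T5) and
let $M_2(y)=\sup_{\K_2}\langle y,v\rangle$. Then
\[
 M(z)\le C\Gamma\,(1+\|\Pi z\|_\infty)+M_2((\Id-\Pi)z).
\]
We apply Jensen's inequality three times. We use that $z=\EE[\zeta\,|\,z]$,
that a standard Gaussian vector $g$ is distributed as $(\zeta_i|g_i|)_i$,
and that $\Pi g$ is centered and independent of $(\Id-\Pi)g$:
\[
 \EE M_2((\Id-\Pi)z)\le\EE M_2((\Id-\Pi)\zeta)
 \le\sqrt{\pi/2}\;\EE M_2((\Id-\Pi)g)\le\sqrt{\pi/2}\;\EE M_2(g).
\]
Hence $\EE M(z)\le C\Gamma$. The function $M$ is convex and
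$\|\A\|$-Lipschitz. By (T4) and (\ref{eqn:good}),
\begin{equation}\label{eqn:M}
 \ln\EE\,e^{4tRM(z)}\le CtR\,\Gamma+Ct^2R^2\|\A\|^2
 \le C_b\big(R\sqrt s+R^2s\big)L\le L .
\end{equation}
The last step holds by (\ref{eqn:R}) once $C_{\epsilon,\beta}$ is large
enough.

Combining (\ref{eqn:contract})--(\ref{eqn:M}) with the Cauchy--Schwarz
inequality, we get $\EE e^{t(\Xi-q)}\le n^4$. Thus
$\Pr_\xi[\Xi\ge1]\le n^4e^{-t/2}=n^{-b}$.
\end{IEEEproof}

Lemmas~\ref{lem:tangent}, \ref{lem:ghost}, \ref{lem:selector} and
Proposition~\ref{prop:norm} together give
\[
 \Pr[\F_m]\le4\big(2n^{-\beta-\epsilon/4}+4n^{-\beta-1}\big)\le n^{-\beta}
\]
for large $n$. This proves Theorem~\ref{thm:two}.

\subsection{Completing the proof of the main result}\label{sec:end}

Let $m_0=\lceil(2+\epsilon)\nu nr\ln(nr)\rceil$. For large $n$ we have
$\Pr[\F_{m_0}]\le n^{-c_\epsilon}$ in both branches of the definition of
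coherence. In the first this is Proposition~\ref{prop:fourier}. In the
second it is the bound just proved, with $\epsilon/2$ in place of $\epsilon$
and $\beta=\epsilon/5$.

Let $k=\lceil\ln(1/\delta)/(c_\epsilon L)\rceil$. Then
$\Pr[\F_{km_0}]\le\delta$ by (\ref{eqn:repeat}). Since $m_0\le7\nu nrL$,
\[
 km_0\le m_0+\frac7{c_\epsilon}\,\nu nr\ln\frac1\delta ,
\]
which is within the budget of Theorem~\ref{thm:main}. The finitely many
remaining values of $n$ are covered by (\ref{eqn:crude}) after enlarging
$C_\epsilon$.

\section{Refined estimates and optimality}

\subsection{A norm bound without the logarithm}\label{sec:norm}

Here we prove Proposition~\ref{prop:norm}. Let $S_k=\sum_{i\le k}\zeta_iw_i$.
Define $N(u)$ to be the maximum, over $k\le m$, of the number of eigenvalues
of $S_k$ which exceed $u$. We first show that few eigenvalues exceed
$5\sqrt s$. A random frame element hardly couples a subspace of small
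dimension to itself, and this lets the estimate improve itself.

\begin{lemma}\label{lem:bulk}
If $m\le n^5$, then $N(5\sqrt s)\le C_0n/\sqrt s$ with probability at least
$0.99$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{IEEEproof}
We use Lindeberg's replacement method. Fix a smooth function $h$ which
vanishes on $(-\infty,3]$ and whose second derivative is a probability
density supported in $[3,4]$. Then $h$ is convex,
$0\le h(x)\le\max\{x-3,0\}$, and $h(x)\ge1$ for $x\ge5$. Fourier inversion
of $h''$ gives, with a Schwartz function $\psi$,
\[
 h(x)=\int\psi(y)\,\frac{1+\mathrm iyx-e^{\mathrm iyx}}{y^2}\,dy .
\]
By Duhamel's formula and H\"older's inequality, the third derivative of
$t\mapsto\tr e^{\mathrm iy(Z+tW)}$ has modulus at most $|y|^3\|W\|_2^3$, for
any Hermitian $Z,W$. So the third derivative of $t\mapsto\tr h(Z+tW)$ is
bounded by $C\|W\|_2^3$.

Replace the matrices $\zeta_iw_i$, one at a time, by independent centered
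Gaussian matrices with the same covariance. The Frobenius norms of the
latter have bounded third moments. By Taylor's formula, each replacement
changes $\EE\tr h(S_m/\sqrt s)$ by at most $Cs^{-3/2}$. At the end,
$S_m/\sqrt s$ has become the matrix $G$ of (T6), and
\[
 \EE\tr h(G)\le n^{-1}\,\EE\tr e^{n(G-3\Id)}\le e^{-n/2}.
\]
Hence $\EE\tr h(S_m/\sqrt s)\le e^{-n/2}+Cms^{-3/2}\le Cn/\sqrt s$. As
$\tr h$ is convex, $\tr h(S_k/\sqrt s)$ is a non-negative submartingale.
Doob's maximal inequality completes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:boost}
Let $1\le\theta\le\sqrt s\le u$ and $\alpha,v>0$. Outside an event of
probability $0.01$, the inequality $N(u)\le\alpha n$ implies
\[
 N(3u+v)\le400\,n\exp\big(\alpha se^{2\theta}+7\theta\sqrt s-\theta v\big).
\]
\end{lemma}

\begin{IEEEproof}
Writing $y=\theta(x-3u)$, define $f(x)=e^y-1-y$ for $y\ge0$ and $f(x)=0$ for
$y\le0$. Let $f_0(x)=e^y-f(x)$. Both functions are non-decreasing, $f_0$ is
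convex, and
\begin{equation}\label{eqn:f}
 e^y\le2f(x)+4 .
\end{equation}
We track the potential $\Phi(S)=\tr f(S)+2n$.

Fix a matrix $S$ whose spectral projection $P$ for $(u,\infty)$ has rank at
most $\alpha n$. Put $Q=\Id-P$ and $W=\zeta w$, with a uniform sign $\zeta$.
Expanding $KK^\dagger\ge0$ for $K=u^{-1/2}PWQ-u^{1/2}Q$ shows that
$PWQ+QWP\le PW^2P/u+uQ$. Also $Q(S+W)Q\le2uQ$. Thus
\[
 S+W\le(PSP+A+B)+3uQ,\qquad A=PWP,\quad B=PW^2P/u .
\]
Let $\tr_P$ denote the trace for operators on the range of $P$. Since $f$ is
non-decreasing and $f(3u)=0$,
\begin{equation}\label{eqn:compress}
 \tr f(S+W)\le\tr_Pf(S+A+B).
\end{equation}

By (\ref{eqn:moments}), $\EE A^2\le(\alpha/n)P$ and $\EE B=P/(nu)$. The
matrix $A$ is symmetrically distributed with $\|A\|\le1$, and
$0\le\theta B\le P$. On the range of $P$ we therefore have
\[
 \EE e^{2\theta A}\le P+(\cosh2\theta-1)\,\EE A^2,\qquad
 \EE e^{2\theta B}\le P+(e^2-1)\,\theta\,\EE B .
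\]
Set $\delta=(\alpha e^{2\theta}+7\theta/\sqrt s)/(2n)$. Convexity of the
trace exponential and the Golden--Thompson inequality give
\[
 \EE\tr_Pe^{\theta(S+A+B)}
 \le\tfrac12\EE\tr_Pe^{\theta(S+2A)}+\tfrac12\EE\tr_Pe^{\theta(S+2B)}
 \le(1+\delta)\tr_Pe^{\theta S}.
\]
On the other hand, Jensen's inequality and $\EE[A+B]\ge0$ give
$\EE\tr_Pf_0(S+A+B)\ge\tr_Pf_0(S)$. Multiply the former estimate by
$e^{-3\theta u}$ and subtract the latter. With (\ref{eqn:compress}) and
(\ref{eqn:f}), we arrive at
\[
 \EE\,\Phi(S+W)\le\Phi(S)+\delta\,e^{-3\theta u}\tr e^{\theta S}
 \le(1+2\delta)\,\Phi(S).
\]

Stop the process $(1+2\delta)^{-k}\Phi(S_k)$ when $S_k$ first has more than
$\alpha n$ eigenvalues above $u$. The result is a non-negative
supermartingale starting at $2n$. With probability at least $0.99$, it never
exceeds $200n$. If in addition $N(u)\le\alpha n$, it is never stopped. Then,
by (\ref{eqn:f}),
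\[
 e^{-3\theta u}\tr e^{\theta S_k}\le2\Phi(S_k)\le400\,n\,e^{2\delta m}
 \qquad\text{for all }k\le m .
\]
Each eigenvalue above $3u+v$ contributes at least $e^{\theta v}$ to the
left-hand side.
\end{IEEEproof}

\begin{IEEEproof}[Proof (of Proposition~\ref{prop:norm})]
Start from Lemma~\ref{lem:bulk}, and apply Lemma~\ref{lem:boost} with
$u=5\sqrt s$, $\alpha=C_0/\sqrt s$, $\theta=1$ and $v$ a large constant
multiple of $\sqrt s$. With probability at least $0.98$ we get
$N(C_1\sqrt s)\le ne^{-4\sqrt s}$. Apply Lemma~\ref{lem:boost} again, now
with $u=C_1\sqrt s$, $\alpha=e^{-4\sqrt s}$, $\theta=\sqrt s$ and
$v=9\sqrt s$. Put $C_2=3C_1+9$. With probability at least $0.97$,
\[
 N(C_2\sqrt s)\le400\,n\,e^{1-2s}<1,
\]
because $s\ge L$ and $n$ is large. By symmetry,
$\Pr[\|S_m\|>C_2\sqrt s]\le0.06$.

For a fixed sample, the Khintchine--Kahane inequality
$\EE_\zeta\|S_m\|^2\le2\Gamma^2$ \cite{LO} and the Paley--Zygmund inequality
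give $\Pr_\zeta[\|S_m\|\ge\Gamma/2]\ge1/8$. So the set $\mathcal G$ of
samples with $\Gamma\le2C_2\sqrt s$ has probability at least
$1-8\cdot0.06>1/2$.

It remains to amplify this probability. Let $t=(b+3)s/L\ge b+3$. Apply (T1)
to $\A^\dagger\A$, which is the sum of the orthogonal projections onto the
$w_i$. For large $n$,
\[
 \Pr[\|\A\|^2\ge t]\le n^2(e\tau/t)^t\le n^2(L/n)^{b+3}\le n^{-b}.
\]
Fix a sample with $\|\A\|^2\le t$. For each $\zeta$, choose $\sigma_\zeta$
with $\|\sigma_\zeta\|_1=1$ and $(S_m,\sigma_\zeta)=\|S_m\|$. The numbers
$a_i=\EE_\zeta[\zeta_i(w_i,\sigma_\zeta)]$ satisfy $\sum a_i=\Gamma$ and
$\sum a_i^2\le\EE_\zeta\|\A\sigma_\zeta\|_2^2\le t$. Suppose that a sample
in $\mathcal G$ agrees with ours on the index set $I$. By Jensen's
inequality,
\[
 2C_2\sqrt s\ge\EE_\zeta\Big\|\sum_{i\in I}\zeta_iw_i\Big\|
 \ge\sum_{i\in I}a_i\ge\Gamma-\sum_{i\notin I}|a_i| .
\]
The convex distance of our sample from $\mathcal G$ is therefore at least
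$(\Gamma-2C_2\sqrt s)/\sqrt t$. By (T4), that distance is below
$2\sqrt{bL}$ except with probability $2n^{-b}$. This gives
$\Gamma\le2\big(C_2+\sqrt{b(b+3)}\big)\sqrt s$.
\end{IEEEproof}

\subsection{Lower bounds}\label{sec:lower}

By (\ref{eqn:derivative}), recovery fails whenever a matrix $\Delta$
orthogonal to all samples has $\|\Delta_T^\bot\|_1<-(E,\Delta)$. The first
two parts of Theorem~\ref{thm:lower} rest on the following form of the
coupon-collector argument.

\begin{lemma}\label{lem:coupon}
Let $n\ge2$. Suppose that an operator basis contains $d\ge nr$ disjoint
groups of $h$ elements each, and that the span of the $j$th group contains a
matrix $f_j\in T$ with $(E,f_j)\ne0$. If
$m\le(1-\epsilon/2)(n^2/h)\ln(nr)$, then the success probability is at most
$2(nr)^{-\epsilon/2}$. (Here $r$ is any positive integer, not necessarily
the rank of $\rho$.)
\end{lemma}

\begin{IEEEproof}
If the $j$th group is missed, then $f_j$ or $-f_j$ makes recovery fail. Let
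$p=h/n^2\le1/(nr)$. The expected number of missed groups is
\[
 d(1-p)^m\ge nr\,e^{-mp-mp^2}\ge\tfrac12(nr)^{\epsilon/2},
\]
since $mp^2\le\ln(nr)/(nr)\le1/e$. The events of missing two different
groups are negatively correlated, as $1-2p\le(1-p)^2$. So the variance of
the number of missed groups is at most its mean, and Chebyshev's inequality
gives the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof (of Theorem~\ref{thm:lower})]
\emph{Part 1.} Let $h=n/(2\nu_1r)$ and $d=\dim T$, so that $d\ge nr$ and
$hd\le n^2$. Choose an ortho-normal basis $f_1,\dots,f_d$ of $T$ with
$(E,f_j)=\sqrt{r/d}$ for all $j$. Map the $f_j$ to the normalized indicator
vectors of $d$ disjoint sets of $h$ coordinates in $\RR^{n^2}$, and extend
this map to an isometry of the whole matrix space. The pre-images of the
coordinate vectors form an operator basis. An element $w$ of the $j$th group
has $\P_Tw=f_j/\sqrt h$, and all other elements lie in $T^\bot$. Thus
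$\|\P_Tw\|_2^2\le1/h$ and $(w,E)^2\le r/(hd)$. These are (\ref{eqn:c1}) and
(\ref{eqn:c2}) with the stated parameters, and Lemma~\ref{lem:coupon}
applies.

\emph{Part 2.} Let $h=n/(2\nu r)$ and $n/r=2^k$. Index the standard basis
$e_x$ of $\CC^{n/r}$ by $x\in\FF_2^k$. For each $y\ne0$, divide the
$2^{k-1}$ pairs $\{x,x+y\}$ into $\nu$ classes of $h$ pairs. Each class
gives $h$ real and $h$ imaginary matrices
\begin{equation}\label{eqn:units}
 \tfrac1{\sqrt2}\big(e_xe_{x+y}^\dagger+e_{x+y}e_x^\dagger\big),\qquad
 \tfrac{\mathrm i}{\sqrt2}\big(e_xe_{x+y}^\dagger-e_{x+y}e_x^\dagger\big).
\end{equation}
Transform each of these $h$-tuples by an orthogonal matrix with entries
$\pm h^{-1/2}$. Transform the diagonal matrices $e_xe_x^\dagger$ by an
orthogonal matrix with entries $\pm2^{-k/2}$. Since the pairs in a class are
disjoint, we get an operator basis on $\CC^{n/r}$ with squared operator
norms at most $1/(2h)$. Its tensor product with the Pauli basis on $\CC^r$
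obeys (\ref{eqn:fourier}). For $\nu=1$, a suitable choice of signs gives the
Pauli basis on $\CC^n$. Indeed, every Pauli operator is either real or
imaginary, and maps each $e_x$ to a unimodular multiple of $e_{x+y}$ for a
fixed $y$.

Let $V=\CC^r\otimes e_0$. Let the $f_j$ be the tensor products of an element
of the Pauli basis on $\CC^r$ with a matrix (\ref{eqn:units}) having $x=0$.
There are $2r(n-r)\ge nr$ of them. They are ortho-normal, they lie in the
spans of disjoint groups of $h$ basis elements, and they are off-diagonal
with respect to $V\oplus V^\bot$.

Choose a unit vector $\phi$ with $\phi^\dagger f_j\phi\ne0$ for all $j$; a
generic vector will do. Then $U=V+\CC\phi$ has dimension $r+1$. Take
$\rho=E=P_U-2\phi\phi^\dagger$. Since $U\supset V$, each $f_j$ lies in $T$.
Since $P_U$ is block diagonal with respect to $V\oplus V^\bot$, we have
$(E,f_j)=-2\phi^\dagger f_j\phi\ne0$. Now use Lemma~\ref{lem:coupon}.

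For rank $r$, take $\rho=E=P_V$ instead. Let $O$ be a rotation of the matrix
space, by a small non-zero angle, in the plane spanned by the orthogonal
matrices $E$ and $\sum_jf_j$. This plane lies in $T$, so $Of_j\in T$.
Moreover $(E,Of_j)=(O^{-1}E,f_j)\ne0$. Lemma~\ref{lem:coupon} applies to the
rotated basis.

\emph{Part 3.} Put $M=\lceil n^2/\nu_2\rceil\le n^2/3$ and
$k=\lceil2n/\nu_2\rceil\le3n/\nu_2\le n/2$. In an ortho-normal basis of
$U^\bot$, consider the matrices on $U^\bot$ whose non-zero entries lie in
the first $k$ rows or the first $k$ columns. They have rank at most $2k$,
and form a subspace of $T^\bot$ of dimension
$k(2n-2r-k)\ge kn/2\ge M-1$. Let $\mathcal V$ be the span of $E$ and of an
$(M-1)$-dimensional subspace of these matrices.

Choose an ortho-normal basis of $\mathcal V$ whose elements all have
$(w,E)=\sqrt{r/M}$. They obey (\ref{eqn:c2}), and
$\|\P_Tw\|_2^2=1/M\le r/n$. Every real symmetric matrix has constant
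diagonal in some ortho-normal basis. Applying this to $\P_T$ on
$\mathcal V^\bot$, we complete the operator basis by elements with
$(w,E)=0$ and
\[
 \|\P_Tw\|_2^2=\frac{\dim T-1}{n^2-M}\le\frac{3r}n .
\]
So (\ref{eqn:c1}) holds with $\nu_1=2$.

Suppose that $j$ distinct basis elements of $\mathcal V$ are drawn. Let
$-\Delta$ be the sum of the other $M-j$. Then $\Delta$ is orthogonal to all
samples, and
\[
 -(E,\Delta)=(M-j)\sqrt{\frac rM},\qquad
 \|\Delta_T^\bot\|_1^2\le2k\|\Delta_T^\bot\|_2^2=\frac{2k\,j(M-j)}M .
\]
Recovery thus fails if $2kj<r(M-j)$, that is, if $j<rM/(2k+r)$. We have
$\EE j\le mM/n^2$ and $2k+r\le7n/\nu_2$. By Markov's inequality, the success
probability is at most $7m/(\nu_2nr)$.
\end{IEEEproof}

\section{Conclusion and Outlook}

For a matrix of rank $r$ and coherence $\nu$ in an arbitrary basis,
$(2+o(1))\nu nr\ln(nr)$ random coefficients suffice for trace-norm
minimization, and the constant is best possible. Two finer questions are not
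settled here.

\subsubsection{Lower-order terms}
Our constants $C_\epsilon$ and $C_{\epsilon,\beta}$ grow quickly as
$\epsilon\to0$, and we have not located the width of the transition. For
Fourier-type frames we have also not determined the best coefficient of
$\ln(1/\delta)$.

\subsubsection{Individual instances}
The lower bounds concern the program (\ref{eqn:program}) in the worst case.
Particular matrices may need fewer coefficients. For example, the matrices
used in Theorem~\ref{thm:lower}.2 for the exact Pauli basis are indefinite,
so the best constant for quantum states in that basis may be smaller
than~$2$.

\begin{thebibliography}{99}

\bibitem{CR} E.~J. Cand\`es and B.~Recht, ``Exact matrix completion via
convex optimization,'' \emph{Found. Comput. Math.}, vol.~9, pp.~717--772,
2009.

\bibitem{CT} E.~J. Cand\`es and T.~Tao, ``The power of convex relaxation:
Near-optimal matrix completion,'' \emph{IEEE Trans. Inf. Theory}, vol.~56,
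pp.~2053--2080, 2010.

\bibitem{Gross} D.~Gross, ``Recovering low-rank matrices from few
coefficients in any basis,'' \emph{IEEE Trans. Inf. Theory}, vol.~57,
pp.~1548--1566, 2011; arXiv:0910.1879.

\bibitem{GLFBE} D.~Gross, Y.-K. Liu, S.~T. Flammia, S.~Becker, and
J.~Eisert, ``Quantum state tomography via compressed sensing,'' \emph{Phys.
Rev. Lett.}, vol.~105, 150401, 2010.

\bibitem{Chen} Y.~Chen, ``Incoherence-optimal matrix completion,''
\emph{IEEE Trans. Inf. Theory}, vol.~61, pp.~2909--2923, 2015.

\bibitem{SV} T.~Strohmer and R.~Vershynin, ``A randomized Kaczmarz algorithm
with exponential convergence,'' \emph{J. Fourier Anal. Appl.}, vol.~15,
pp.~262--278, 2009.

\bibitem{VC} V.~N. Vapnik and A.~Ya. Chervonenkis, ``On the uniform
convergence of relative frequencies of events to their probabilities,''
\emph{Theory Probab. Appl.}, vol.~16, pp.~264--280, 1971.

\bibitem{Tal} M.~Talagrand, ``Embedding subspaces of $L_1$ into
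$\ell_1^N$,'' \emph{Proc. Amer. Math. Soc.}, vol.~108, pp.~363--369, 1990.

\bibitem{CP} M.~B. Cohen and R.~Peng, ``$\ell_p$ row sampling by Lewis
weights,'' in \emph{Proc. 47th ACM Symp. Theory of Computing}, 2015.

\bibitem{Ohliger} M.~Ohliger, V.~Nesme, D.~Gross, Y.-K. Liu, and J.~Eisert,
``Continuous-variable quantum compressed sensing,'' arXiv:1111.0853.

\bibitem{Liu} Y.-K. Liu, ``Universal low-rank matrix recovery from Pauli
measurements,'' in \emph{Adv. Neural Inf. Process. Syst.}, 2011;
arXiv:1103.2816.

\bibitem{Recht} B.~Recht, ``A simpler approach to matrix completion,''
\emph{J. Mach. Learn. Res.}, vol.~12, pp.~3413--3430, 2011.

\bibitem{DC} L.~Ding and Y.~Chen, ``Leave-one-out approach for matrix
completion: Primal and dual analysis,'' \emph{IEEE Trans. Inf. Theory},
vol.~66, 2020; arXiv:1803.07554.

\bibitem{Hariri} E.~Hariri, ``Optimal matrix completion,''
arXiv:2611.40571, 2026.

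\bibitem{Yan} H.~Yan, Y.~Cao, Y.~Tong, Q.~Zhang, C.~Lu, X.~Hu, and B.~Zhou,
``Achieving order-optimal matrix completion via nuclear norm minimization,''
arXiv:2612.05894, 2026.

\bibitem{BvH16} A.~S. Bandeira and R.~van Handel, ``Sharp nonasymptotic
bounds on the norm of random matrices with independent entries,''
\emph{Ann. Probab.}, vol.~44, pp.~2479--2506, 2016.

\bibitem{BvH24} T.~Brailovskaya and R.~van Handel, ``Universality and sharp
matrix concentration inequalities,'' \emph{Geom. Funct. Anal.}, vol.~34,
2024; arXiv:2201.05142.

\bibitem{Watson} G.~A. Watson, ``Characterization of the subdifferential of
some matrix norms,'' \emph{Linear Algebra Appl.}, vol.~170, pp.~33--45,
1992.

\bibitem{Tropp} J.~A. Tropp, ``User-friendly tail bounds for sums of random
matrices,'' \emph{Found. Comput. Math.}, vol.~12, pp.~389--434, 2012.

\bibitem{PS} I.~F. Pinelis and A.~I. Sakhanenko, ``Remarks on inequalities
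for large deviation probabilities,'' \emph{Theory Probab. Appl.}, vol.~30,
pp.~143--148, 1986.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach
Spaces}. Springer, 1991.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration
Inequalities}. Oxford University Press, 2013.

\bibitem{BL} W.~Bednorz and R.~Lata{\l}a, ``On the boundedness of Bernoulli
processes,'' \emph{Ann. of Math.}, vol.~180, pp.~1167--1203, 2014.

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, ``Random matrices with
complex Gaussian entries,'' \emph{Expo. Math.}, vol.~21, pp.~293--337, 2003.

\bibitem{AW} R.~Ahlswede and A.~Winter, ``Strong converse for identification
via quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~48,
pp.~569--579, 2002.

\bibitem{ACHKN} S.~Aaronson, X.~Chen, E.~Hazan, S.~Kale, and A.~Nayak,
``Online learning of quantum states,'' in \emph{Adv. Neural Inf. Process.
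Syst.}, 2018.

\bibitem{LO} R.~Lata{\l}a and K.~Oleszkiewicz, ``On the best constant in the
Khinchin--Kahane inequality,'' \emph{Studia Math.}, vol.~109, pp.~101--104,
1994.

\end{thebibliography}
\end{document}
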